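\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\NC}{N_{\mathbb{C}}}
\newcommand{\tO}{\tilde{O}}

\begin{document}

\title{Detection of weak signals by an arbitrary receiver}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex-valued \textit{spiked covariance model} describes the output of one particular receiver, a heterodyne array. We find the largest asymptotic probability of detecting a few weak thermal sources when the receiver itself may be chosen, subject only to quantum mechanics. If all snapshots can be measured jointly, the \textit{phase transition threshold} drops: the number of snapshots needed for reliable detection is multiplied by $\eta=\nu/(1+\nu)$, where $\nu$ is the mean number of noise photons per mode. If only a bounded number of snapshots can be measured at a time, no measurement and no form of adaptation lowers the classical threshold. Below it, however, adaptation multiplies the squared deflection of the best classical test by exactly $1/\eta$. In both cases we obtain the power envelope in closed form for any fixed number of sources. The main technical result is that the posterior distribution of the signal directions stays close, in relative entropy, to an explicit Gaussian distribution under every adaptive receiver.
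\end{abstract}

\textsc{Key words}: spiked covariance, signal detection, power envelope, contiguity, adaptive measurement, thermal state, Schur measure, relative entropy method.

\section{Introduction}

An array of $p$ sensors that records $n$ snapshots, with $p$ and $n$ large and comparable, can reliably detect a source of unknown direction only if its strength reaches the threshold of Baik et al (2005). Weaker sources can still be detected with non-trivial probability. The best such probability was found by Onatski et al (2013, 2014) for real-valued data and by Onatski (2012) for complex-valued data. The theory has since been carried to other multivariate models (Johnstone and Onatski, 2020) and to structured signals and non-Gaussian noise (Perry et al, 2018). All of this work takes the data as given.

For an array, the data are not given. What arrives is a quantum state of the electromagnetic field, and complex Gaussian vectors appear only once the designer has chosen to measure it by heterodyne detection. It is therefore not clear whether the threshold and the power envelope are properties of the source or of the receiver. This paper computes both with the receiver optimized. We show that the classical threshold is exactly the limit for receivers that measure a bounded number of snapshots at a time, that receivers without this restriction break it, and that the classical envelope is optimal in neither class.

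We now describe the results. The field amplitudes $X_1,\dots,X_n$ are independent $\NC(0,I_p+VHV^*)$ vectors, where $H=\mathrm{diag}(h_1,\dots,h_r)\ge0$ and $V$ is an unknown $p\times r$ matrix with $V^*V=I_r$. The receiver does not see $X_t$. It gets the coherent state with amplitude $\sqrt{\nu}X_t$, where $\nu>0$ is known. This is the standard description of thermal radiation (Mandel and Wolf, 1995). We test $H_0:h=0$ against a fixed $h=(h_1,\dots,h_r)$ as $p/n\to c\in(0,\infty)$, and write
\[
\eta=\nu/(1+\nu),\qquad \bar h=\max\nolimits_i h_i .
\]
A heterodyne receiver returns $\sqrt{\nu}X_t$ plus standard Gaussian noise, which after rescaling is the spiked model of Johnstone (2001) with spikes $\eta h_i$. A \textit{local} receiver applies an arbitrary measurement to each block of $k$ snapshots, with $k$ fixed, and chooses it in light of all earlier outcomes. A \textit{collective} receiver applies an arbitrary measurement to all $n$ snapshots.

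In each class, the best asymptotic power of a test of size $\alpha$ is $1-\Phi[\Phi^{-1}(1-\alpha)-\sqrt W]$ below a threshold and one from the threshold on. Here $\Phi$ is the standard normal distribution function, and the thresholds and the values of $W$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lll}
\hline
Receiver & Threshold & $W$\\ \hline
heterodyne & $\eta^2\bar h^2=c$ & $W_{\rm het}=-\sum_{i,j}\ln(1-\eta^2h_ih_j/c)$\\
local & $\eta^2\bar h^2=c$ & $W_{\rm loc}=-\eta^{-1}\sum_{i,j}\ln(1-\eta^2h_ih_j/c)$\\
collective & $\eta\bar h^2=c$ & $W_{\rm col}=-\sum_{i,j}\ln(1-\eta h_ih_j/c)$\\ \hline
\end{tabular}
\end{center}
The envelope in the first row is Theorem 2 of Onatski (2012). The other two rows are Theorems 2 and 1 below. In particular, when $c/\eta\le\bar h^2<c/\eta^2$, a collective receiver detects with vanishing errors, while no local receiver can.

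The closest earlier results concern Fisher information in fixed dimension (Gill and Massar, 2000; Tsang, 2011) or orders of magnitude of sample complexity. Chen et al (2022) prove tight lower bounds for testing finite-dimensional states with adaptive single-copy measurements. For learning Gaussian states, Rubin (2026) separates single-copy from joint measurements near the vacuum, and Chen et al (2026) show that heterodyne detection is optimal up to a constant factor once $\nu$ is of order one. In our problem that constant factor decides whether reliable detection is possible. We are not aware of an earlier exact threshold or power envelope over all adaptive measurements in a high-dimensional problem.

The collective case is the easier one. Symmetry reduces it to the observation of a random partition, as in Keyl and Werner (2001) and O'Donnell and Wright (2015). The partition follows a Schur measure (Johansson, 2000; Okounkov, 2001), whose largest part is known to have a transition of the type in Baik et al (2005). We find the limit of the likelihood ratio from an exact formula for all its moments.

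The central result is the upper bound on the power of local receivers. Adaptation destroys the invariance on which the classical calculation rests. Moreover, heterodyne detection is not the best measurement for every prior: if $V$ were known to be real, homodyne detection would be better. One must therefore show that a receiver cannot steer the posterior distribution of $V$ into a shape that it could exploit. We prove that the posterior stays close to a complex Gaussian distribution whose covariance follows an explicit recursion. The uncertainty principle then shows that this covariance concentrates no faster than it does under heterodyne detection. The proof draws on the relative entropy method of Yau (1991), the use of weak side information to remove correlations (Montanari, 2008; Eldan, 2020), and the barrier method of Batson et al (2012) and Srivastava and Vershynin (2013).

Section 2 defines the receivers and derives the likelihood ratio in the collective case. Section 3 approximates the posterior under a local receiver. Section 4 gives the power envelopes, and Section 5 concludes. The proofs are in the Appendix.

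\section{Receivers and likelihood ratios}

We write $|A|$ for the Frobenius norm, $\|A\|$ for the operator norm, and $\langle A,B\rangle=\tr A^*B$. A random array is \textit{standard} if its entries are independent $\NC(0,1)$. A \textit{frame} is a matrix with $r$ orthonormal columns. We assume that all $h_i$ are positive, since zero spikes can be dropped.

For $z\in\mathbb C^d$, let $e(z)=\bigoplus_{j\ge0}z^{\otimes j}/\sqrt{j!}$ be the exponential vector in the symmetric Fock space over $\mathbb C^d$. The coherent state is $|z\rangle=e^{-|z|^2/2}e(z)$. A \textit{measurement} is a positive operator valued measure $M$ on a standard Borel space, with total mass the identity. When the field amplitude is $x$, its outcome $y$ has distribution
\begin{equation}
\langle\sqrt\nu x|M(\mathrm dy)|\sqrt\nu x\rangle .\label{born}
\end{equation}
Thus every measurement is a classical channel from $x$ to $y$. A collective receiver is one such channel with $d=pn$. A \textit{$k$-local} receiver applies one with $d=pk$ to each consecutive block of $k$ snapshots. Its choice of $M$ may depend measurably on all earlier outcomes and on private randomness.

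For each class, take the supremum, over tests of size at most $\alpha\in(0,1)$, of the minimum power over $V$. Denote the limits by $\beta_{\rm col}(h)$ and $\beta_k(h)$. Their existence is part of the theorems. Our upper bounds hold even for the power averaged over a uniformly distributed $V$, and $H_1$ refers to this averaged alternative.

The upper bound for local receivers rests on two properties of (\ref{born}). The first is a form of the uncertainty principle. The second is a case of the quantum Fisher information bound (Braunstein and Caves, 1994).

\begin{lemma}
Let $X\in\mathbb C^d$ be standard and let $y$ be the outcome of any measurement. Then

(i) $\mathrm{Cov}(X\mid y)\ge(1-\eta)I_d$ almost surely;

(ii) $\E\big[(\E[X^*AX-\tr A\mid y])^2\big]\le\eta|A|^2$ for every Hermitian $A$.
\end{lemma}

Heterodyne detection gives equality in (i), but only $\eta^2|A|^2$ in (ii). This gap is the source of the factor $1/\eta$ in $W_{\rm loc}$.

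For a collective receiver, we use the decomposition of the Fock space over $\mathbb C^p\otimes\mathbb C^n$ into inequivalent irreducible representations of $\mathcal U(p)\times\mathcal U(n)$. They are indexed by partitions $\lambda$ with at most $\min(p,n)$ parts (Howe, 1995). The projections on them define a measurement with outcome $\lambda$, which plays the role of the sample covariance eigenvalues. Let $L(h;\lambda)$ be its likelihood ratio.

It is convenient to condition on the realized strengths of the sources, as in Perry et al (2018). For $a\in[0,\infty)^r$, let
\begin{equation}
m=\sqrt n\,U\,\mathrm{diag}(a)\,S^*,\label{shift}
\end{equation}
where $U$ and $S$ are independent uniform frames in $\mathbb C^p$ and $\mathbb C^n$. Let $\tilde L(a;\lambda)$ be the likelihood ratio of $\lambda$ when $[X_1,\dots,X_n]$ is $m$ plus a standard matrix. Then $L(h;\lambda)$ is the average of $\tilde L(a;\lambda)$ over the singular values $a$ of $H^{1/2}w/\sqrt n$, where $w$ is a standard $r\times n$ matrix.

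\begin{proposition}
Every collective test has the same size, and the same power against $H_1$, as a randomized test based on $\lambda$. The power of the latter does not depend on $V$. If $m_1,\dots,m_q$ are independent and given by (\ref{shift}) with parameters $a^{(1)},\dots,a^{(q)}$, then under $H_0$
\begin{equation}
\E_0\prod_{i=1}^q\tilde L(a^{(i)};\lambda)=\E\exp\Big\{\sum_{i<j}\big(\langle m_i,m_j\rangle+\eta\langle m_j,m_i\rangle\big)\Big\}.\label{moments}
\end{equation}
\end{proposition}

\section{Gaussian approximation of the posterior}

Fix a $k$-local receiver and suppose that $\eta^2\bar h^2<c$. Adding fewer than $k$ snapshots, we may assume that $T=n/k$ is an integer. In this section, $X$ is the $p\times k$ matrix of amplitudes in the current block.

We first give the receiver a little more information. Choose $\delta>0$ so small that $\zeta=(\nu+\delta)/(1+\nu+\delta)$ satisfies $\zeta^2\bar h^2<c$. In each block, draw $s$ uniformly from $[0,\delta]$ and reveal $s$ and $\sqrt sX+N$, with $N$ standard. From now on, $y$ consists of these and the receiver's own outcome. A beam splitter turns $|\sqrt{\nu+\delta}X\rangle$ into $|\sqrt\nu X\rangle\otimes|\sqrt sX\rangle\otimes|\sqrt{\delta-s}X\rangle$, and heterodyne detection of the second factor gives $\sqrt sX+N$. Hence Lemma 1 applies to $y$, with $\zeta$ in place of $\eta$.

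Let $g=[g_1,\dots,g_r]$ have independent $\NC(0,I_p/p)$ columns. Then $V(g)=g(g^*g)^{-1/2}$ is a uniform frame. Let $\pi_t$ be the posterior distribution of $g$ under $H_1$ after $t$ blocks. We compare it with
\[
\gamma_t=\bigotimes_{i=1}^r\NC(0,C_{i,t}),\qquad\kappa_t=\KL(\pi_t\,\|\,\gamma_t),
\]
where the matrices $C_{i,t}=\Omega_{i,t}^{-1}$ are functions of the data defined below, and $\Omega_{i,0}=pI_p$. We omit the index $t$ when possible.

Set
\[
f_\zeta(x)=\sum_{i,j=1}^r\frac{h_ih_j}{1-x\zeta^2h_ih_j},\qquad
\Gamma=\frac2{1-\zeta^2\bar h^2/c},\qquad
b_t=\varepsilon p\Big(1-\frac{2k\bar h^2\Gamma}{p}\Big)^t,
\]
where $\varepsilon>0$ is small, and let $G_i=(\Omega_i-b_tI)^{-1}$. Call time $t$ \textit{regular} if, for all $i$,
\begin{gather}
\Omega_i>b_tI,\qquad p\tr G_i^2\le\Gamma,\qquad p^3\tr G_i^4\le\ln p,\label{reg1}\\
|\tr C_i-1|\le p^{-1/2}\ln p,\qquad p\,\Big|\sum\nolimits_jh_jC_j\Big|^2\le f_\zeta(kt/p)+\varepsilon.\label{reg2}
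\end{gather}
The recursion stops at the first irregular time.

At a regular time, let $\E_0$ denote expectation under $H_0$ given the past, and put $\bar u=\E_0[X\mid y]$. Let $u=\bar u$ if
\begin{gather}
|\bar u|^2\le2kp,\qquad\bar u^*G_i^2\bar u\le(\zeta+\varepsilon)(\tr G_i^2)I_k\quad\text{for all }i,\label{good1}\\
\big(\bar u^*C_iC_j\bar u\big)_{i,j}\le\zeta\big(\tr C_iC_j\big)_{i,j}\otimes I_k+p^{-5/4}I_{rk},\label{good2}
\end{gather}
and let $u=0$ otherwise. With $R=\E_0uu^*$ and $\Theta_i=h_i(I_k+h_iu^*C_iu)^{-1}$, the update is
\begin{equation}
\Omega_i^{\rm new}=\big(C_i+h_iC_iuu^*C_i\big)^{-1}+h_iR=\Omega_i-u\Theta_iu^*+h_iR.\label{update}
\end{equation}

Below, $K$ denotes constants that may depend on $r,k,h,c,\nu,\delta$ and $\varepsilon$, and $\tO$ hides such constants and powers of $\ln p$. All bounds are uniform over receivers and over regular pasts.

\begin{lemma}
If $\varepsilon$ is small enough, then under $H_0$ all times $t\le T$ are regular with probability tending to one.
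\end{lemma}

The next lemma is the key step.

\begin{lemma}
At a regular time $t$, under $H_1$,
\[
\E[\kappa_{t+1}\mid\text{past}]\le(1+K/p)\kappa_t+\tO(1/p).
\]
\end{lemma}

Since there are $O(p)$ blocks, $\kappa_t$ stays of order at most a power of $\ln p$. This is enough to control what each block contributes to the likelihood ratio.

\begin{lemma}
There are constants $\theta\in(0,1)$ and $\omega>0$ with the following property. At a regular time $t$ with $\kappa_t\le p^\omega$, the likelihood ratio of the next outcome given the past is $1+x_1+x_2+x_3$, where $\E_0x_j=0$ for each $j$ and
\[
\E_0x_1^2\le\frac{k\zeta}p\big(f_\zeta(kt/p)+2\varepsilon\big),\quad
\E_0x_1^4\le\frac K{p^2},\quad
\E_0x_2^2+\E_0|x_3|^{1+\theta}=o(1/p).
\]
\end{lemma}

\section{Asymptotic analysis}

Proposition 1 leads to the limit on detection by any receiver.

\begin{theorem}
If $\eta\bar h^2<c$, then under $H_0$ the log likelihood ratio $\ln L(h;\lambda)$ converges in distribution to $N(-W_{\rm col}/2,W_{\rm col})$, and
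\[
\beta_{\rm col}(h)=1-\Phi\Bigg[\Phi^{-1}(1-\alpha)-\sqrt{-\sum_{i,j=1}^r\ln\Big(1-\frac{\eta h_ih_j}c\Big)}\Bigg].
\]
If $\eta\bar h^2\ge c$, then $\beta_{\rm col}(h)=1$.
\end{theorem}

Lemmas 2--4, together with an explicit receiver, give our main result.

\begin{theorem}
Let $k\ge1$ be fixed. If $\eta^2\bar h^2<c$, then
\[
\beta_k(h)=1-\Phi\Bigg[\Phi^{-1}(1-\alpha)-\sqrt{-\frac1\eta\sum_{i,j=1}^r\ln\Big(1-\frac{\eta^2h_ih_j}c\Big)}\Bigg].
\]
In this case, every unit vector $\hat v$ computed by a $k$-local receiver satisfies $\E|V^*\hat v|^2\to0$ under $H_1$. If $\eta^2\bar h^2\ge c$, then $\beta_k(h)=1$.
\end{theorem}

The receiver that attains the bound has $k=1$ and does two things with each snapshot. First it counts photons, with weights given by a resolvent of the sample covariance matrix of the earlier heterodyne outputs. Then it applies heterodyne detection. The count is a single observable of $p$ modes, and it is made just noisy enough to leave the heterodyne output almost undisturbed. The heterodyne outputs tell the receiver where to look, and the counts supply the evidence.

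As an example, let $c=1$, $\nu=1$ and $\alpha=0.05$. One source with $h_1=1.5$ is detected with asymptotic probability $0.23$ by the best heterodyne receiver, $0.36$ by the best local receiver, and $1$ by the best collective receiver. For five sources with $h_i=1$, the probabilities are $0.85$, $0.98$ and $0.99$. All three envelopes merge in the classical limit $\nu\to\infty$. When $\nu$ is small, a collective receiver needs only about a fraction $\nu$ of the snapshots that any local receiver needs for reliable detection.

\section{Conclusion}

We have found the exact limits on the detection of weak thermal sources by a large array. The classical phase transition is the limit for every receiver that measures a bounded number of snapshots at a time, however it adapts. Joint measurement of all snapshots moves the transition from $\sqrt c/\eta$ to $\sqrt{c/\eta}$. In both classes the power envelope has the classical form, with a different variance.

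The results assume ideal measurements, a known and fixed $\nu$, and, for local receivers, a fixed block size with each block measured once. We expect the local envelope to hold for all $k=o(p)$ and the threshold to move when $k$ is proportional to $p$, but we have proved neither statement.

\section{Appendix}

\textsc{Proof of Lemma 1.}

(i) For a measurable set $B$, the probability of $y\in B$ given $X=x$ is $e^{-\nu|x|^2}\|F(x)\|^2$, where $F(x)=M(B)^{1/2}e(\sqrt\nu x)$ is entire. For every Hilbert space valued entire function $F$ of one variable and every $b\in\mathbb C$,
\[
\int|z-b|^2\|F(z)\|^2e^{-(1+\nu)|z|^2}\mathrm dz\ge\frac1{1+\nu}\int\|F(z)\|^2e^{-(1+\nu)|z|^2}\mathrm dz .
\]
Indeed, translating $z$ and absorbing an exponential factor in $F$ reduces this to $b=0$. The monomials $z^j$ are then orthogonal in both integrals, and for them the ratio of the integrals is $(j+1)/(1+\nu)$. Apply this along a unit vector $v$ and integrate over the other coordinates. Since $B$ is arbitrary, $\E[|v^*X-b|^2\mid y]\ge1-\eta$ almost surely. Taking a countable dense set of pairs $(v,b)$ proves (i).

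(ii) We may take $A$ diagonal. Then $X^*AX$ does not depend on the phases of the $X_j$. Averaging $|\sqrt\nu X\rangle\langle\sqrt\nu X|$ over these phases gives a mixture of photon number states, with independent Poisson$(\nu|X_j|^2)$ counts $n_j$. So the joint law of $(|X_j|^2)_j$ and $y$ is that of a Markov chain passing through $(n_j)_j$. The $n_j$ are independent and geometric with variance $\nu(1+\nu)$, and $\E[|X_j|^2-1\mid n_j]=(n_j-\nu)/(1+\nu)$. Jensen's inequality gives (ii). $\square$\medskip

\textsc{Proof of Proposition 1.}

The density operators under $H_0$, under $H_1$ and under (\ref{shift}) commute with $\mathcal U(p)\times\mathcal U(n)$. By Schur's lemma they are scalar on the range of each projection $\Pi_\lambda$. A test $0\le M\le I$ can therefore be replaced by rejection with probability $\tr(M\Pi_\lambda)/\tr\Pi_\lambda$. The power of this test is free of $V$ because $\Pi_\lambda$ commutes with $\mathcal U(p)$.

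Let $\rho_m=\E|\sqrt\nu(m+N)\rangle\langle\sqrt\nu(m+N)|$, with $m$ fixed and $N$ standard. A Gaussian integral gives
\begin{equation}
\rho_m\,e(\sqrt\nu x)=(1+\nu)^{-pn}e^{\eta\langle m,x\rangle-\eta|m|^2}\,e\big(\sqrt\nu(\eta x+(1-\eta)m)\big).\label{rho}
\end{equation}
Hence $\rho_m\rho_0^{-1}$ maps $e(\sqrt\nu x)$ to $e^{\langle m,x\rangle-\eta|m|^2}e(\sqrt\nu(x+(1-\eta)m))$. The self-adjoint operator $\sum_\lambda\tilde L(a;\lambda)\Pi_\lambda$ acts on exponential vectors as the average of $\rho_m\rho_0^{-1}$ over (\ref{shift}). It is closed and $m$ is bounded, so we may iterate. The expected value of the product of $q$ such operators in the state $|\sqrt\nu x\rangle$ is the average of
\[
\exp\Big\{\sum_i\big(\langle m_i,x\rangle+\eta\langle x,m_i\rangle-\eta|m_i|^2\big)+(1-\eta)\sum_{i<j}\langle m_i,m_j\rangle\Big\}.
\]
Integrating over a standard $x$ gives (\ref{moments}). $\square$\medskip

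We now collect the facts used in the proofs of Lemmas 2--4. A quantity is \textit{negligible} if it is $O(p^{-j})$ for every $j$, and an event is negligible if its probability is. At a regular time, $\|C_i\|\le1/b_t\le K/p$.

Jensen's inequality transfers Gaussian moment bounds from $X$ to $\bar u$, and so to $u$. Under $H_0$ we thus have the following. First, $R\le kI$. Second, $v^*u$ is sub-Gaussian, uniformly over unit vectors $v$. Third, $\E_0|u^*Du|^j\le K_j(\tr D)^j$ for $D\ge0$. Fourth, if $u'$ is an independent copy of $u$, the entries of $u^*Du'/|D|$ are uniformly sub-exponential.

The failure of (\ref{good1})--(\ref{good2}) is negligible under $H_0$. Indeed, $|\bar u|^2\le\E_0[|X|^2\mid y]$, and Lemma 1(i) gives
\[
\bar u^*D\bar u\le\zeta(\tr D)I_k+\E_0[X^*DX-(\tr D)I_k\mid y]\qquad(D\ge0).
\]
The last term has sub-exponential tails on the scale $|D|$. For $D=G_i^2$ this scale is $\tO(p^{-3/2})$, whereas $\tr G_i^2\ge\tr C_i^2\ge1/(2p)$. Inequality (\ref{good2}) follows in the same way, by applying Lemma 1(i) to $\sum_jC_jXv_j$ with $v_j\in\mathbb C^k$ and using $|C_iC_j|\le Kp^{-3/2}$.

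For any $V$ with $\|V\|\le1$, let $P_V$ be the law of $(X,y)$ given the past when $X=N+VH^{1/2}w$. Here $w$ is a standard $r\times k$ matrix with rows $w_i$. Let $L_V(y)$ be the likelihood ratio of $y$ under $P_V$ against $P_0$. Fix $\theta\in(0,1)$ with $2\theta\bar h<1$. The likelihood ratio of $X$ is bounded below by $1/K$ and has a bounded moment of order $1+2\theta$ under $P_0$. The same is then true of $L_V$. By H\"older's inequality, events negligible under $P_0$ are negligible under $P_V$. Also, $\ln L_V$ and $v^*u$ have uniformly sub-exponential tails under every $P_{V'}$. Finally, Taylor's formula for the Gaussian density of $X$ along the segment from $\tilde V$ to $V$ gives $\KL(P_V\|P_{\tilde V})\le K|V-\tilde V|^2$ and, for any function $F$,
\begin{equation}
|\E_VF-\E_{\tilde V}F|\le K|V-\tilde V|\,\|F\|_{L^2(P_{\tilde V})}+K|V-\tilde V|^2\sup_{V'}\|F\|_{L^2(P_{V'})}.\label{taylor}
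\end{equation}

\textsc{Proof of Lemma 2.}

Take $\varepsilon\le\min\{1-\zeta,1/(2\bar h\Gamma)\}$. Consider a step from a regular time. We drop the index $i$ until we treat products $C_iC_j$.

\textit{Conditions (\ref{reg1}).} Put $D=hR+(b_t-b_{t+1})I$ and $G_-=(G^{-1}+D)^{-1}\le G$. By (\ref{update}) and the Woodbury formula,
\[
G^{\rm new}=G_-+G_-u\Psi u^*G_-,\qquad\Psi^{-1}=h^{-1}I_k-u^*(G_--C)u .
\]
Since $G_--C\le G-C=b_tCG\le b_tG^2$, (\ref{good1}) gives $0<\Psi\le h'I_k$, where $h'=h(1+2\bar h\Gamma b_t/p)$. In particular, $\Omega^{\rm new}>b_{t+1}I$.

The definition of $b_t$ and $R\le kI$ imply $D\ge h'R$. Convexity of $A\mapsto\tr A^{-j}$ gives $\tr G_-^j\le\tr G^j-j\tr(G_-^{j+1}D)$. Therefore, for $j=2,4$,
\begin{equation}
\tr(G^{\rm new})^j\le\tr G^j+jh'\tr\big[G_-^{j+1}(uu^*-R)\big]+\Sigma_j,\label{barrier}
\end{equation}
where $\Sigma_j$ collects the terms with at least two factors $\Psi$. The middle term is a martingale difference. We also use $\tr G_-^l\le\tr G^l$ and $(\tr G^3)^2\le\tr G^2\tr G^4$.

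For $j=4$, put $z=p^3\tr G^4$. Then
\[
p^3\E_0|\Sigma_4|\le Kp^3\big[\tr G^2\tr G^4+(\tr G^2)^2\tr G^3+(\tr G^2)^4\big]\le K(z+1)/p .
\]
So the stopped value of $z$ has bounded expectation, and it exceeds $\ln p$ with probability $o(1)$.

For $j=2$, note that $\|G_-^2-G^2\|\le K\|G\|^3=\tO(p^{-9/4})$. Hence (\ref{good1}) gives $\Sigma_2\le kh'^2((\zeta+\varepsilon)\tr G^2+o(1/p))^2$. The martingale term in (\ref{barrier}), multiplied by $p$, has conditional variance $\tO(p^{-2})$. By Doob's inequality, $q_t=p\tr G^2$ satisfies, uniformly up to the stopping time,
\[
q_t\le(1-\varepsilon)^{-2}+o_P(1)+\frac kp\sum_{l<t}\varrho^2q_l^2,\qquad\varrho=\bar h(1+2\bar h\Gamma\varepsilon)(\zeta+\varepsilon).
\]
Comparison with $q'=\varrho^2q^2$ gives $q_t\le((1-\varepsilon)^2-\varrho^2/c)^{-1}+o_P(1)$. The constant tends to $\Gamma/2$ as $\varepsilon\to0$.

\textit{Conditions (\ref{reg2}).} Expanding (\ref{update}) with $\|C\|\le K/p$ and $|u|^2\le2kp$, we get
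\[
C^{\rm new}=C+hC(uu^*-R)C+O(p^{-2})
\]
in trace norm. So $\tr C-1$ is a martingale with increments $O(1/p)$, up to a total error $O(1/p)$. Doob's inequality gives the first condition.

Let $Q_{ij}=p\tr C_iC_j$ and $A_{ij}=pu^*C_iC_ju$. The increment of $Q_{ij}$ is a martingale difference of size $O(1/p)$, plus $h_ih_j|A_{ij}|^2/p$, plus $O(p^{-2})$. By (\ref{good2}), the block matrix $A$ satisfies $0\le A\le B\otimes I_k$, where $B=\zeta Q+p^{-1/4}I_r$ is real. The entrywise product $\circ$ is monotone on positive semidefinite matrices, so $A\circ\bar A\le(B\circ B)\otimes I_k$. Summing the entries in each block gives $(|A_{ij}|^2)_{i,j}\le kB\circ B$. Thus, uniformly up to the stopping time,
\[
Q_t\le\mathbf1\mathbf1'+o_P(1)I_r+\frac{k\zeta^2}p\sum_{l<t}(h_ih_j)_{i,j}\circ Q_l\circ Q_l .
\]
The positive semidefinite matrices $\bar Q_t=((1-kt\zeta^2h_ih_j/p)^{-1})_{i,j}$ satisfy this with equality, up to $O(1/p)$. Let $d_t$ be the least non-negative number with $Q_t\le\bar Q_t+d_tI_r$. As $Q_l$ is bounded before the stopping time, $Q_l\circ Q_l\le\bar Q_l\circ\bar Q_l+Kd_lI_r$. Hence $d_t\le o_P(1)+(K/p)\sum_{l<t}d_l$, and $\max_td_t=o_P(1)$. This gives the second condition. $\square$\medskip

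\textsc{Proof of Lemma 3.}

Write $\gamma=\gamma_t$. By (\ref{update}),
\[
\ln\frac{\mathrm d\gamma_{t+1}}{\mathrm d\gamma}(g)=\sum_ig_i^*(u\Theta_iu^*-h_iR)g_i+\sum_i\ln\det(C_i\Omega_i^{\rm new}),
\]
and the last sum is bounded by $K$ in absolute value. Define
\begin{gather*}
\psi_g(y)=\ln L_{V(g)}(y)-\ln\frac{\mathrm d\gamma_{t+1}}{\mathrm d\gamma}(g),\qquad\Delta(g)=\E_{V(g)}\psi_g,\\
M_i(V)=\E_V[u\Theta_iu^*]-h_iR,\qquad\varphi_i(g)=M_i(V(g))g_i .
\end{gather*}
Apply the chain rule for relative entropy to $\pi_t(\mathrm dg)P_{V(g)}(\mathrm dy)$ and $P_0(\mathrm dy)\gamma_{t+1}(\mathrm dg)$, in both orders. This gives
\begin{equation}
\E[\kappa_{t+1}\mid\text{past}]\le\kappa_t+\int\Delta\,\mathrm d\pi_t.\label{chain}
\end{equation}

\textit{Step 1: passing from $\pi_t$ to $\gamma$.} For $V=V(g)$ and $\tilde V=V(\tilde g)$ we have the identity
\[
\Delta(g)-\Delta(\tilde g)=\KL(P_V\|P_{\tilde V})+(\E_V-\E_{\tilde V})\psi_{\tilde g}-\sum_i\big(g_i^*M_i(V)g_i-\tilde g_i^*M_i(V)\tilde g_i\big),
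\]
where the relative entropy refers to $y$. In operator norm, $M_i$ is bounded, and it is Lipschitz by (\ref{taylor}). Also, $\|\psi_{\tilde g}\|_{L^2(P_{V'})}\le K(1+|\tilde g|^2)$. Hence (\ref{taylor}) gives
\[
\Delta(g)\le\Delta(\tilde g)+K\Big[\E_{\tilde V}\psi_{\tilde g}^2+\sum_i|\varphi_i(\tilde g)|^2+(1+|\tilde g|^2)|V-\tilde V|^2+|g-\tilde g|^2\Big].
\]
Talagrand's (1996) inequality for a Gaussian measure with covariance at most $K/p$ gives a coupling of $g\sim\pi_t$ and $\tilde g\sim\gamma$ with $\E|g-\tilde g|^2\le K\kappa_t/p$. Since $V$ is the frame nearest to $g$, we have $|V-\tilde V|\le2|g-\tilde g|+2|\tilde g-\tilde V|$. By (\ref{reg2}),
\begin{equation}
\E|\tilde g-\tilde V|^2\le\E|\tilde g^*\tilde g-I_r|^2=\tO(1/p).\label{polar}
\end{equation}
The event $|\tilde g|^2>2r$ is negligible, and $|V-\tilde V|$ is bounded. Let $J$ be the law under which $g\sim\gamma$ and $(X,y)\sim P_{V(g)}$. In view of (\ref{chain}), it remains to show that
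\begin{equation}
\E_J\psi+\E_J\psi^2=\tO(1/p),\qquad\int|\varphi_i|^2\mathrm d\gamma=\tO(1/p).\label{goal}
\end{equation}

\textit{Step 2: a Hellinger bound.} We introduce three laws under which $(X,y)\sim P_0$, $w$ is independent of $(X,y)$ and standard, and the $g_i$ are conditionally independent:
\begin{gather*}
J_1:\ g_i\sim\NC(\sqrt{h_i}C_iXw_i^*,C_i),\qquad
J_2:\ g_i\sim\NC(\sqrt{h_i}C_iuw_i^*,C_i),\\
J_3:\ g_i\sim\NC(0,C_i^{\rm new}).
\end{gather*}
On the pair $(y,g)$, we have $\psi=\ln\mathrm dJ/\mathrm dJ_3$.

Let $v_i$ be the columns of $V(g)$. On $(g,w,X,y)$,
\[
\ln\frac{\mathrm dJ}{\mathrm dJ_1}=\sum_i\Big[2\sqrt{h_i}\RE(v_i-g_i)^*Xw_i^*-h_i|w_i|^2+h_iw_iX^*C_iXw_i^*\Big].
\]
Its expectation under $J$ is $k\sum_ih_i\E|v_i-g_i|^2+O(1/p)$. By (\ref{polar}), this is $\tO(1/p)$.

Next compare $J_1$ and $J_2$ on $(y,w,g)$. Given $w$, under $J_1$ the matrix $g$ is a linear Gaussian observation of $X$ with precision at most $\tau=K|w|^2/p$. It can thus be generated from $\sqrt\tau X+N'$, with $N'$ standard. The same kernel applied to $\sqrt\tau u+N'$ generates $J_2$. By data processing, the relative entropy given $w$ is at most
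\begin{equation}
\tau\,\E_0|X-u|^2-I(X;\sqrt\tau X+N'\mid y).\label{info}
\end{equation}
Let $\mu(s)$ be the minimum mean squared error for $X$ given the receiver's own outcome and $\sqrt sX+N$. It is non-increasing and at most $kp$. By Guo et al (2005), it is the derivative in $s$ of the conditional mutual information between $X$ and $\sqrt sX+N$. So, up to a negligible multiple of $\tau$ due to replacing $\bar u$ by $u$, (\ref{info}) equals
\[
\frac1\delta\int_0^\delta\!\!\int_0^\tau\big(\mu(s)-\mu(s+x)\big)\,\mathrm dx\,\mathrm ds\le\frac{\tau^2kp}{2\delta}.
\]
Its average over $w$ is $O(1/p)$.

Finally, under $J_2$ and given $y$, the $g_i$ are independent $\NC(0,C_i+h_iC_iuu^*C_i)$. These covariances have norm at most $K/p$, and their inverses differ from $\Omega_i^{\rm new}$ by $h_iR$. The relative entropy of $J_2$ with respect to $J_3$ on $(y,g)$ is therefore $O(1/p)$.

Let $d_H^2(P,P')=\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dP'})^2$, which is at most $\KL(P\|P')$. The triangle inequality gives, on $(y,g)$,
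\begin{equation}
d_H^2(J,J_2)+d_H^2(J,J_3)=\tO(1/p).\label{hell}
\end{equation}

Since $\psi\le\ln L_{V(g)}+K(1+|g|^2)$, the event $\psi>\ln^2p$ contributes a negligible amount to $\E_J\psi^2$. Off this event, $\psi^2\le K(\ln p)^4(1-e^{-\psi/2})^2$. Everywhere,
\[
\psi\le2(1-e^{-\psi/2})+(1-e^{-\psi/2})^2+\psi^2/4 .
\]
The first two terms on the right each have expectation $d_H^2(J,J_3)$ under $J$. This proves the first part of (\ref{goal}).

\textit{Step 3: the vectors $\varphi_i$.} Write $\varphi=\varphi_i$, let $\|\cdot\|_\gamma$ be the norm in $L^2(\gamma)$, and put $F=\varphi^*u\Theta_iu^*g_i$. Then $|\varphi|\le K|g|$ and
\begin{equation}
\|\varphi\|_\gamma^2=\E_JF-h_i\int\varphi^*Rg_i\,\mathrm d\gamma.\label{dual}
\end{equation}
On $(y,g)$, both $J$ and $J_2$ have densities with respect to $P_0\otimes\gamma$ with a bounded moment of some order above one. Hence, off an event that is negligible under both laws, $|g|^2\le2r$ and $|F|\le K|\varphi|\ln^2p$. The exceptional event contributes a negligible amount, because $|F|\le Kp|g|^2$. Moreover, $\E_{J_2}[|\varphi|^2;|g|^2\le2r]\le2\|\varphi\|_\gamma^2+Kd_H^2(J,J_2)$. The Cauchy--Schwarz inequality and (\ref{hell}) now give
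\begin{equation}
|\E_JF-\E_{J_2}F|\le\tO(p^{-1/2})\big(\|\varphi\|_\gamma+p^{-1/2}\big).\label{swap}
\end{equation}

Let $\xi=2\RE\sum_j\sqrt{h_j}g_j^*uw_j^*$, a real Gaussian variable under $\gamma$ for fixed $(u,w)$. The density of $J_2$ just mentioned is $\Lambda=\E_w\exp\{\xi-\|\xi\|_\gamma^2/2\}$. It is also proportional, for fixed $y$, to $\exp\sum_jg_j^*u\Theta_ju^*g_j$, so $\partial\Lambda/\partial\bar g_i=\Lambda u\Theta_iu^*g_i$. Therefore
\[
\E_{J_2}F=\int\varphi^*\,\E_0\E_w\big[\sqrt{h_i}\,uw_i^*\exp\{\xi-\|\xi\|_\gamma^2/2\}\big]\mathrm d\gamma .
\]
We may restrict to $|w|\le\ln p$ at negligible cost. Expand the exponential in Hermite polynomials of $\xi$. The even terms vanish by the symmetry $w\to-w$. The linear term contributes $h_iRg_i$, up to a negligible error. By orthogonality, the remaining terms have squared norm in $L^2(\gamma)$ equal to
\[
h_i\,\E\big[w_iu^*u'w_i'^*(\sinh z-z);\ |w|,|w'|\le\ln p\big],\qquad z=2\RE\sum_jh_jw_ju^*C_ju'w_j'^*,
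\]
where $(u',w')$ is an independent copy of $(u,w)$. The entries of $u^*u'$ and $u^*C_ju'$ are sub-exponential on the scales $p^{1/2}$ and $p^{-1/2}$, and $|z|\le K\ln^2p$. So this expectation is $\tO(p^{1/2}p^{-3/2})=\tO(1/p)$.

With (\ref{dual}) and (\ref{swap}), we obtain $\|\varphi\|_\gamma^2\le\tO(p^{-1/2})(\|\varphi\|_\gamma+p^{-1/2})$. This proves the second part of (\ref{goal}). $\square$\medskip

\textsc{Proof of Lemma 4.}

Take $\omega=\theta/10$. Let $\pi'$ be the restriction of $\pi_t$ to the set where
\[
\mathrm d\pi_t/\mathrm d\gamma_t\le\exp(p^{1-2\omega})\quad\text{and}\quad\|g^*g-I_r\|\le p^{-\omega/2}.
\]
The first condition fails with $\pi_t$-probability at most $(\kappa_t+1)p^{2\omega-1}$. The second fails with $\gamma_t$-probability at most $K\exp(-p^{1-\omega}/K)$, by Bernstein's inequality. So $\pi_t-\pi'$ has mass $O(p^{3\omega-1})$. Its contribution to $\int(L_V-1)\mathrm d\pi_t$ has moment of order $1+\theta$ at most $Kp^{(3\omega-1)(1+\theta)}=o(1/p)$. We put this contribution in $x_3$.

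Let $A=\int VHV^*\mathrm d\pi'$. On the support of $\pi'$, $VHV^*\le(1+o(1))gHg^*$. For Hermitian $B$ with $|B|\le1$, we have $\ln\int\exp\{(p/K)(g_i^*Bg_i-\tr BC_i)\}\mathrm d\gamma_t\le1$. The entropy inequality $\int F\mathrm d\pi_t\le\kappa_t+\ln\int e^F\mathrm d\gamma_t$ then gives
\[
\Big|\int g_ig_i^*\,\mathrm d\pi_t-C_i\Big|\le K(1+\kappa_t)/p=o(p^{-1/2}).
\]
By (\ref{reg2}),
\begin{equation}
p|A|^2\le f_\zeta(kt/p)+\varepsilon+o(1).\label{Abound}
\end{equation}
Set $x_1=\E_0[\tr X^*AX-k\tr A\mid y]$. Lemma 1(ii) gives the bound on its second moment, and Jensen's inequality gives the bound on its fourth.

The likelihood ratio of $X$ under $P_V$ is $\E_w\exp\{2\RE\langle m,X\rangle-|m|^2\}$, with $m=VH^{1/2}w$. The part with $|w|>\ln p$ has negligible norm in $L^1(P_0)$ and bounded norm in $L^{1+2\theta}(P_0)$. So its norm in $L^{1+\theta}(P_0)$ is negligible. We center it, average over $\pi'$, condition on $y$, and add the result to $x_3$.

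Average the other part over $\pi'$ and expand it in Hermite polynomials of $X$. The odd terms vanish. The quadratic term is $\tr X^*AX-k\tr A$, up to a negligible error. The higher terms have squared norm
\[
\iint\E\big[\cosh z-1-z^2/2;\ |w|,|w'|\le\ln p\big]\mathrm d\pi'\mathrm d\pi',\qquad z=2\RE\langle m,m'\rangle .
\]
Here $|z|\le K|V^*V'|\ln^2p$. Under $\gamma_t\otimes\gamma_t$, the event $|g^*g'|>p^{-\omega/2}$ has probability at most $K\exp(-p^{1-\omega}/K)$. By the density bound on $\pi'$, its contribution is negligible. Off this event, the integrand is $\tO(p^{-\omega})|V^*V'|^2$. Also, $\iint|V^*V'|^2\mathrm d\pi'\mathrm d\pi'=|\int VV^*\mathrm d\pi'|^2\le K|A|^2\le K/p$. The higher terms thus have squared norm $o(1/p)$. Conditioned on $y$, they and the negligible error form $x_2$. $\square$\medskip

\textsc{Proof of Theorem 1.}

Suppose first that $\eta\bar h^2<c$. By (\ref{rho}), $\rho_{zm}=e^{-\eta z^2|m|^2}e^{zb^*}\rho_0e^{zb}$ for real $z$, where $b$ is an annihilation operator determined by $m$. Averaging over the phase of $m$ leaves only the positive operators $b^{*j}\rho_0b^j$. Since $|m|^2=n|a|^2$, the function $e^{\eta z^2n|a|^2}\tilde L(za;\lambda)$ is a power series in $z^2$ with non-negative coefficients. Write $\tilde L(za;\lambda)=\sum_jz^{2j}L_j(a;\lambda)$. By Tonelli's theorem, the joint moments of the $L_j$ can be found by expanding (\ref{moments}) term by term. In particular, with $\xi=\langle m,m'\rangle$, whose phase is uniform,
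\begin{equation}
\E_0L_j(a)L_l(a')=\mathbf1_{j=l}\,\eta^j\E|\xi|^{2j}/(j!)^2.\label{orth}
\end{equation}

We first bound the tails of the series. We have
\[
\xi=n\sum_{i,j}a_ia_j'(U^*U')_{ij}(S'^*S)_{ji},
\]
and by invariance we may fix $U$ and $S$. A standard $p\times r$ matrix with polar factor $U'$ has conditional mean $s_pU'$, where $s_p/\sqrt p\to1$. The same holds for $S'$. By Jensen's inequality, every increasing convex function of $|\xi|$ has expectation at most that obtained by replacing $\xi$ with
\[
c_p'^{-1/2}\sum_{i,j}a_ia_j'N_{ij}N_{ij}',
\]
where $N,N'$ are independent and standard, and $c_p'=(s_ps_n/n)^2\to c$. Summing (\ref{orth}), we get
\[
\E_0\tilde L(a)^2\le\prod_{i,j}\big(1-\eta a_i^2a_j^2/c_p'\big)^{-1}.
\]
Let $a^\circ=(\sqrt{h_1},\dots,\sqrt{h_r})$. The bound is finite at $za$ for some $z>1$ and all $a$ near $a^\circ$. Hence $\sum_{j>l}\E_0L_j(a)^2\le Kz^{-4l}$, uniformly over such $a$ and large $p$.

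Next take $a^{(i)}=z_ia^\circ$ in (\ref{moments}). By the central limit theorem, the matrices $\sqrt pU_i^*U_j$ and $\sqrt nS_j^*S_i$, $i<j$, converge jointly to independent standard matrices. The convex bound above and H\"older's inequality give uniform integrability for complex $z_i$ near zero. Also, $\E\exp\{x(NN'+\eta\bar N\bar N')\}=(1-\eta x^2)^{-1}$ for independent standard scalars $N,N'$ and small $x$. So the right side of (\ref{moments}) converges, uniformly near zero, to
\[
\exp\Big\{\sum_{i<j}\sum_{l\ge1}\sigma_l^2(z_iz_j)^{2l}\Big\},\qquad\sigma_l^2=\frac1l\Big(\frac\eta c\Big)^l\Big(\sum_ih_i^l\Big)^2 .
\]
These are the joint moments of
\[
\mathcal L(z)=\exp\sum_{l\ge1}\big(\sigma_lZ_lz^{2l}-\sigma_l^2z^{4l}/2\big),
\]
where the $Z_l$ are independent $N(0,1)$.

The coefficients of the formal logarithm of $\sum_jz^{2j}L_j(a^\circ)$ are polynomials in the $L_j(a^\circ)$. Their joint moments therefore converge to Gaussian moments, and so they converge in distribution. It follows that any finite number of the $L_j(a^\circ)$ converge jointly to the coefficients of $\mathcal L$. By the tail bound, $\tilde L(a^\circ)$ converges in distribution to $\mathcal L(1)$. Note that $\sum_l\sigma_l^2=W_{\rm col}$.

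By (\ref{orth}) and the tail bound, $\E_0(\tilde L(a)-\tilde L(a^\circ))^2\to0$ whenever $a\to a^\circ$ as $p\to\infty$. The suitably ordered singular values of $H^{1/2}w/\sqrt n$ tend to $a^\circ$ in probability, and $\E_0\tilde L(a)=1$ for all $a$. Hence $\E_0|L(h)-\tilde L(a^\circ)|\to0$, which proves the limit law. The envelope follows from Proposition 1, the Neyman--Pearson lemma and Le Cam's third lemma (van der Vaart, 1998, Chapter 6).

Now let $\eta\bar h^2\ge c$. Mixing each snapshot with fresh thermal noise on a beam splitter replaces $X_t$ by $\sqrt\tau X_t+\sqrt{1-\tau}N_t$, for any chosen $\tau\in(0,1)$. This preserves $H_0$ and changes $h$ to $\tau h$. As $\eta\tau^2\bar h^2$ increases to $c$, the envelope at $\tau h$ tends to one. $\square$\medskip

\textsc{Proof of Theorem 2.}

The case $\eta^2\bar h^2\ge c$ follows from the other case by the argument just given, because the mixing acts on each snapshot separately. So let $\eta^2\bar h^2<c$.

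\textit{Upper bound.} Take any sequence of $k$-local receivers. Stop observing at the first time that is irregular or has $\kappa_t>p^\omega$. By Lemma 3 and the maximal inequality for non-negative supermartingales, the probability under $H_1$ of stopping at a regular time is $\tO(p^{-\omega})$.

By Lemma 4, the sum of the conditional variances of $x_1$ up to the stopping time is, for large $p$, at most
\[
W'=\zeta\int_0^{1/c}\big(f_\zeta(x)+2\varepsilon\big)\mathrm dx+\varepsilon .
\]
Append $p$ further observations, distributed as $N(0,1)$ under $H_0$ and $N(\sigma,1)$ under $H_1$. Choose $\sigma$ from the data so that $p\sigma^2$ brings this sum up to exactly $W'$.

Consider the augmented experiment under $H_0$. The sum of the $x_2$ tends to zero in $L^2$. The sum of the $x_3$ tends to zero in $L^{1+\theta}$, by the inequality of von Bahr and Esseen (1965) for martingale differences. The sums of $x_2^2$ and $x_3^2$ also tend to zero in probability. The fourth moment bound shows that $\max|x_1|\to0$ and that $\sum(x_1^2-\E_0x_1^2)\to0$, in probability. So the log likelihood ratio equals a martingale with predictable variance $W'$, minus $W'/2$, plus $o_P(1)$. By the martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1), it converges to $N(-W'/2,W')$. Every test in this experiment with size at most $\alpha+o(1)$ thus has asymptotic power at most $1-\Phi[\Phi^{-1}(1-\alpha)-\sqrt{W'}]$.

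Modify the receiver's test to reject if we stop at an irregular time and to accept if we stop at a regular time. It is then a test in the augmented experiment. By Lemma 2 its size increases by at most $o(1)$, and its power decreases by at most $o(1)$. Letting $\varepsilon\to0$ and then $\delta\to0$ gives $W'\to\eta\int_0^{1/c}f_\eta(x)\mathrm dx=W_{\rm loc}$.

The limit law also implies contiguity. So under $H_1$, with probability tending to one, time $T$ is regular and $\kappa_T\le p^\omega$. On that event, (\ref{Abound}) gives $\int|V^*\hat v|^2\mathrm d\pi_T\le K|A|+o(1)=o(1)$. This proves the claim about $\hat v$.

\textit{The weights of an optimal receiver.} Let $Y_t$ be the heterodyne outputs divided by $\sqrt{1+\nu}$. They have covariance $\Sigma=I+\eta VHV^*$. For $0\le x\le1/c$, put $S_x=p^{-1}\sum_{t\le xp}Y_tY_t^*$. Under either hypothesis, its spectral distribution converges to the law $\mu_x$ of Marchenko and Pastur (1967). The transform $s(z)=\int(z-l)^{-1}\mathrm d\mu_x(l)$ satisfies $z=1/s+x/(1-s)$.

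Let $\vartheta_i=\eta h_i$, so that $x\vartheta_i^2<1$. The point $z_i=(1+\vartheta_i)(1+x\vartheta_i)/\vartheta_i$ lies to the right of the support of $\mu_x$, and $s(z_i)=\vartheta_i/(1+\vartheta_i)$. Let $\phi_i$ be a bounded continuous function equal to $1/(s(z_i)(z_i-l))$ on the support. Partial fractions give
\[
\int\phi_i\phi_j\,\mathrm d\mu_x=\frac1{1-x\vartheta_i\vartheta_j},\qquad
\int\frac{\phi_i(l)}{z-l}\,\mathrm d\mu_x(l)=\frac1{(1+\vartheta_i)/s(z)-\vartheta_iz}.
\]
Write $S_x=\Sigma^{1/2}S^0\Sigma^{1/2}$, where $S^0$ has the null distribution. By unitary invariance, $V^*(z-S^0)^{-1}V\to s(z)I_r$ in probability for non-real $z$. The Woodbury formula then shows that $v_i^*(z-S_x)^{-1}v_i$ converges to the second expression above. Hence the spectral measure of $S_x$ at $v_i$ converges to $\phi_i\mu_x$. For $B=\sum_ih_i\phi_i(S_x)$ we conclude that, in probability,
\begin{equation}
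p^{-1}\tr B^2\to f_\eta(x)\ \text{ under both hypotheses},\qquad\sum_ih_iv_i^*Bv_i\to f_\eta(x)\ \text{ under the alternative}.\label{lln}
\end{equation}

\textit{The receiver.} Fix a grid $0=x_0<\dots<x_l=1/c$ and $\varepsilon>0$. For $x_jp<t\le x_{j+1}p$, let $B_t$ be the matrix $B$ computed from $S_{x_j}$, extending the last interval to $t=n$ if needed. Let $O_t$ be the weighted photon count, defined by $e^{\mathrm i\tau O_t}|z\rangle=|e^{\mathrm i\tau B_t}z\rangle$. Measure it with Gaussian error of variance $\varepsilon p$, using the Kraus operators $(2\pi\varepsilon p)^{-1/4}\exp\{-(o-O_t)^2/(4\varepsilon p)\}$, $o\in\mathbb R$. Call the outcome $o_t$. Then apply heterodyne detection to obtain $Y_t$.

Averaged over $o_t$, the first measurement conjugates the state by $e^{\mathrm i\tau O_t}$, with $\tau\sim N(0,1/(4\varepsilon p))$. So, given the past, $Y_t$ is a mixture over $\tau$ of $\NC(0,\Sigma_\tau)$, where $\Sigma_\tau=e^{\mathrm i\tau B_t}\Sigma e^{-\mathrm i\tau B_t}$. Discard the negligible event $|\tau|>p^{-1/3}$, and let $D_\tau=\Sigma^{-1}\Sigma_\tau-I$. This matrix has rank at most $2r$, and its mean has trace norm $O(1/p)$ by symmetry. The chi-square divergence of the mixture from $\NC(0,\Sigma)$ is
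\[
\E\det(I-D_\tau D_{\tau'})^{-1}-1=\tr(\E D_\tau)^2+O(\E\tau^2\tau'^2)=O(p^{-2}),
\]
where $\tau'$ is an independent copy of $\tau$. Each $B_t$ depends only on earlier heterodyne outputs. So the whole sequence $(Y_t)$ is within $o(1)$ in total variation of an undisturbed one, and (\ref{lln}) still holds.

Given the past, the moment generating function of $O_t$ is $\det(I-\nu(I+VHV^*)(e^{zB_t}-I))^{-1}$. Thus $o_t-\nu\tr B_t$ has conditional mean $\nu\sum_ih_iv_i^*B_tv_i$, which is zero under $H_0$. Its conditional variance is $\nu(1+\nu)\tr B_t^2+\varepsilon p+O(1)$, and its fourth central moment is $O(p^2)$. Let $\mathcal I=\sum_j(x_{j+1}-x_j)f_\eta(x_j)$. By (\ref{lln}) and the martingale central limit theorem, $p^{-1}\sum_t(o_t-\nu\tr B_t)$ is asymptotically normal with variance $\nu(1+\nu)\mathcal I+\varepsilon/c$. Its asymptotic mean is zero under $H_0$ and $\nu\mathcal I$ under the alternative. Its distribution does not depend on $V$.

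As the grid is refined and $\varepsilon\to0$, the squared mean divided by the variance tends to $\eta\int_0^{1/c}f_\eta(x)\mathrm dx=W_{\rm loc}$. Rejecting for large values of the statistic therefore attains the upper bound. $\square$

\end{document}
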